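\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Der}{Der}
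\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Atiyah classes and dg-Lie algebroids for arbitrary morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a Fedosov dg-Lie algebroid to every morphism of dg-manifolds, and to every morphism of Lie algebroids over a ringed site, in any characteristic.
In characteristic zero we do the same, after a resolution, for morphisms of Lie $\infty$-algebroids over a ringed site.
In each case a quasi-isomorphism carries the Atiyah class of this dg-Lie algebroid to a class defined directly from the morphism.
For an inclusion, this is the Atiyah class of the pair.
The comparison was known for smooth Lie pairs, and its extension to ringed sites answers a question of Batakidis and Voglaire.
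\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Atiyah class of a holomorphic vector bundle vanishes exactly when the bundle has a holomorphic connection \cite{At}.
Following Kapranov \cite{Ka}, it can also be read as a Lie bracket, and it has since been defined in several Lie-theoretic settings.
Two of them concern us here.
Chen--Sti\'enon--Xu \cite{CSX} associate to a Lie pair $(L,A)$ a class
\[ \alpha_{(L,A)}\in H^1(A,\Hom(L/A\otimes L/A,L/A)), \]
and Mehta--Sti\'enon--Xu \cite{MSX} associate to a dg-Lie algebroid $\D$ a class
\[ \alpha_\D\in H^1(\Gamma(\Hom(\D\otimes\D,\D))). \]

Batakidis--Voglaire \cite{BV} and Sti\'enon--Xu \cite{SX} factored the inclusion $A[1]\to L[1]$ through a Fedosov dg-manifold $\M=L[1]\oplus L/A$.
Let $\D$ be the vertical tangent bundle of $\M\to L[1]$.
The main theorem of \cite{BV} says that, for matched pairs, restriction to $A[1]$ is a quasi-isomorphism taking $\alpha_\D$ to $\alpha_{(L,A)}$.
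Liao--Sti\'enon--Xu \cite[Section 1.7]{LSX} proved this for all smooth Lie pairs.
Comparisons with smaller dg-Lie algebroids are due to Chen--Xiang--Xu \cite{CXX}, Liao \cite{Li} and Batakidis--Lavau \cite{BL}.

All these results concern an inclusion of ordinary Lie algebroids over a smooth manifold, and they use global splittings and connections.
The introduction of \cite{BV} asks for a version over the ringed sites of Calaque--Van den Bergh \cite{CVdB}, where neither need exist.
In \cite{BL}, pairs of Lie $\infty$-algebroids are proposed as the next case, with singular foliations in view.
We treat both cases, and we also drop the assumption that the morphism is an inclusion.

We describe a morphism $f$ by its pullback $f^*:S\to R$, a map of sheaves of dg-algebras.
For $f:A\to L$ this is the map $C(L)\to C(A)$ of Chevalley--Eilenberg algebras.
The relative tangent complex of $f$ is
\[ T_f=\Fib\big(\Der(R)\to\Der(S,R)\big). \]
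Every dg-vector bundle $E$ over $R$ has a class $\alpha_f(E)\in\HH^1(\Hom(T_f,\End E))$, whose definition involves no resolution.
When $T_f$ is itself a vector bundle, as it is for dg-manifolds, we put $\alpha_f=\alpha_f(T_f)$.
A \emph{Fedosov model} of $f$ is a factorization
\[ S\xrightarrow{\ p^*\ }F\xrightarrow{\ \iota^*\ }R \]
in which $F$ is a complete acyclic thickening of $R$, together with a dg-Lie algebroid $\D$ of vector fields along the fibers of $p$ (Definition~\ref{def:model}).
Our first result is that such models exist.

\begin{theorem}\label{thm:existence}
The following morphisms have a Fedosov model.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every morphism $f:\X\to\Y$ of dg-manifolds.
The model is a factorization $\X\xrightarrow{\iota}\M\xrightarrow{p}\Y$ by morphisms of dg-manifolds, where $p$ is a submersion and $\D=T^p\M$.
\item Every morphism of Lie algebroids over a ringed site, over any commutative ground ring.
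The model involves no choices.
\item Every morphism of Lie $\infty$-algebroids over a ringed site of characteristic zero, after $S$ and $R$ are replaced by quasi-isomorphic dg-algebras.
This replacement preserves the classes $\alpha_f(E)$.
\end{enumerate}
\end{theorem}

\begin{example}
The theorem applies to the following morphisms.
\begin{enumerate}
\item The anchor $A\to TM$ of any Lie algebroid, regular or not.
\item The anchor of a universal Lie $\infty$-algebroid of finite rank of a singular foliation \cite{LLS}.
\item Holomorphic and algebraic Lie pairs, including regular foliations in characteristic $p$.
\item The map $T_X(-\log Z)\to T_X$, for a normal crossing divisor $Z$ in a smooth variety $X$.
\end{enumerate}
\end{example}

The second result compares the Atiyah classes.

\begin{theorem}\label{thm:comparison}
Let $(F,\D)$ be a Fedosov model of $f$, and let $E$ be a dg-vector bundle over $F$.
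\begin{enumerate}
\item The restriction $E\to\iota^*E$ is a quasi-isomorphism.
\item There are canonical local homotopy equivalences $T_f\to\wt T\leftarrow\iota^*\D$, and the resulting isomorphism
\[ \HH^\bullet(\Hom(\D,\End E))\cong\HH^\bullet(\Hom(T_f,\End\iota^*E)) \]
sends $\alpha_\D(E)$ to $\alpha_f(\iota^*E)$.
\item If $T_f$ is a vector bundle, the resulting isomorphism
\[ \HH^\bullet(\Hom(\D\otimes\D,\D))\cong\HH^\bullet(\Hom(T_f\otimes T_f,T_f)) \]
sends $\alpha_\D$ to $\alpha_f$.
\end{enumerate}
\end{theorem}

For inclusions there are smaller models, and the statement takes the same form as in \cite{BV}.

\begin{theorem}\label{thm:pairs}
Let $(L,A)$ be one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A Lie pair over a ringed site, over any commutative ground ring.
\item A pair of Lie $\infty$-algebroids over a smooth manifold.
\end{enumerate}
Then $A\to L$ has a Fedosov model with $\iota^*\D\cong C(A)\otimes L/A$, and
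\[ \iota^*:\Hom(\D\otimes\D,\D)\to C(A)\otimes\Hom(L/A\otimes L/A,L/A) \]
is a quasi-isomorphism that sends $\alpha_\D$ to $\alpha_{(L,A)}$.
In case \textup{(i)} the model is canonical, with $F=C(L)\otimes(\U(L)/\U(L)A)^\vee$.
In case \textup{(ii)} it is a dg-manifold structure on $L[1]\oplus L/A$.
\end{theorem}

Case (i) answers the question of \cite{BV}.
The graded manifold $L[1]\oplus L/A$ cannot be used in that generality (Remark~\ref{rem:sharp}).
We do not treat Lie $\infty$-algebroids in positive characteristic, and we do not know whether the replacement in Theorem~\ref{thm:existence}(c) can be avoided.

Several ideas are borrowed.
The class $\alpha_f(E)$ is an analogue of Illusie's relative Atiyah class \cite{Il}.
Proposition~\ref{prop:curvature} is an analogue of the relation between obstructions, Atiyah classes and Kodaira--Spencer classes \cite{Il,HT}.
Atiyah classes of pairs of $L_\infty$-algebras and of $L_\infty$-algebroids appear in \cite{CLX} and \cite{Ze}.
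The iteration in Section~\ref{ssec:fedosov} is that of Fedosov and Dolgushev \cite{Fe,Do}, applied to a Koszul resolution.
Factorizations of a related kind occur in \cite{BLX} for derived manifolds and in \cite{CJ} for $L_\infty$-algebroids, and Thom--Sullivan resolutions are used for closed embeddings in \cite{CCT}.
Jets of a pair of sheaves of Lie algebroids were studied by Calaque \cite{Ca}, and the link between $\U(L)/\U(L)A$ and the smooth Fedosov differential is due to Sti\'enon--Xu \cite{SX}.

Section~\ref{sec:prelim} fixes conventions.
In Section~\ref{sec:class} we define $\alpha_f(E)$ and compute it for inclusions.
Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, and Theorems~\ref{thm:comparison} and~\ref{thm:pairs} in Section~\ref{sec:qis}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\KK$ is a commutative ring, and algebras and modules are sheaves on a fixed site.
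Repeated indices in coordinate formulas are summed.

\subsection{Sheaves of dg-algebras}

A \emph{dg-algebra} is a $\ZZ$-graded commutative $\KK$-algebra, in which odd elements square to zero, with a differential $Q$.
A \emph{vector bundle} over a dg-algebra $R$ is a dg-module whose underlying graded module is locally free of finite rank.
Its differential is also written $Q$.
The sheaves $\Hom$, $\End$ and $\Der$ contain maps of all degrees and carry the differential $\partial u=Q\circ u-(-1)^{|u|}u\circ Q$.
We write $\partial$ for the differential of other dg-modules too, and $\HH$ for hypercohomology.
For $f^*:S\to R$ and an $S$-module $E$, we put $f^*E=R\otimes_SE$.

An exact sequence of dg-modules is \emph{locally split} if it locally splits as a sequence of graded modules.
A dg-map is a \emph{local equivalence} if it is locally a homotopy equivalence of dg-modules.
Local equivalences are preserved by $\otimes$ and $\Hom$, and they induce isomorphisms on $\HH$.
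A locally split injection with locally contractible cokernel is a local equivalence.
So is a locally split surjection with locally contractible kernel.

The \emph{fiber} $\Fib(u)$ of a dg-map $u:T\to T'$ consists of the pairs $(v,w)\in T\times T'$ with $|w|=|v|-1$.
Its structure is given by $|(v,w)|=|v|$ and
\[ \partial(v,w)=(\partial v,u(v)-\partial w),\qquad g\cdot(v,w)=(gv,(-1)^{|g|}gw). \]
We put $T'[-1]=\Fib(0\to T')$.
The module $\Fib(\id)$ is contractible.

The dg-Lie algebroids that we construct are dg-submodules $\D\subset\Der(F)$ that are vector bundles and are closed under the commutator.
The anchor is the inclusion.

\subsection{dg-manifolds and Lie \texorpdfstring{$\infty$}{infinity}-algebroids}

Our dg-manifolds are those of \cite{BV,MSX}.
Thus $\KK$ is $\mathbb R$ or $\mathbb C$, and the functions are locally formal power series over $C^\infty(U)$ in finitely many graded variables, which may have degree zero.
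Derivations, including derivations along a morphism, are determined by their values on coordinates, and these values are arbitrary.
Partitions of unity exist, so $\HH$ is the cohomology of global sections.
A morphism $f:\X\to\Y$ is described by $f^{-1}C^\infty_\Y\to C^\infty_\X$ on the body of $\X$.

Let $\OO$ be a sheaf of commutative $\KK$-algebras.
A \emph{Lie $\infty$-algebroid} is a locally free graded $\OO$-module $L$ of finite total rank, in degrees $\le0$, with a differential on $C(L)=\Sym_\OO(L[1]^\vee)$.
It is a \emph{Lie algebroid} if $L$ lies in degree zero.
We then write $\rho$ for its anchor.
A \emph{morphism} $A\to L$ is a dg-algebra map $C(L)\to C(A)$ that is the identity on $\OO$.
We call $(L,A)$ a \emph{pair} if this map comes from an inclusion $A\subset L$ with locally free quotient.

\subsection{Atiyah classes}

Let $f^*:S\to R$ be a map of dg-algebras.
Let $\wt E$ be a locally free graded $S$-module of finite rank, and let $e\mapsto\bar e$ be the map to $E=f^*\wt E$.
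Denote by $\Diff(\wt E,E)$ the module of pairs $(w,x)$, where $w\in\Der(S,R)$ and $x:\wt E\to E$ satisfies
\[ x(ge)=w(g)\bar e+(-1)^{|w||g|}f^*(g)\,x(e). \]
The sequence
\begin{equation}\label{eq:atseq}
0\to\End E\to\Diff(\wt E,E)\to\Der(S,R)\to0
\end{equation}
is exact, and local frames of $\wt E$ split it.
If $\wt E$ is a vector bundle, it is a sequence of dg-modules.
In that case, let $T\to\Der(S,R)$ be a dg-map.
Its image under the connecting homomorphism for $\Hom(T,-)$ is the \emph{Atiyah class}
\[ \alpha_T(\wt E)\in\HH^1(\Hom(T,\End E)). \]

Local lifts $\nabla^i:T\to\Diff(\wt E,E)$ give a \v Cech representative $(\At^{\nabla^i},\nabla^j-\nabla^i)$, where
\[ \At^\nabla(a)=\partial(\nabla_a)-\nabla_{\partial a}. \]
Here the total differential on \v Cech $p$-cochains is $\check\delta+(-1)^p\partial$.
When $S=R$ and $T=\D$ is a dg-Lie algebroid, the lifts are $\D$-connections and $\At^\nabla$ is the cocycle of \cite{MSX}.
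We put $\alpha_\D=\alpha_\D(\D)$.

\begin{lemma}\label{lem:natural}
The class $\alpha_T$ is natural in $T$, and it has the following properties.
\begin{enumerate}
\item Let $\iota^*:F\to R$ be a map of dg-algebras and $E$ a vector bundle over $F$.
The class $\alpha_{\Der(F,R)}(E)$ pulls back to $\alpha_{\Der(R)}(\iota^*E)$ on $\Der(R)$.
It pulls back to $\iota^*\alpha_\D(E)$ on $\iota^*\D$, for every dg-Lie algebroid $\D$ over $F$.
\item Let $u:E\to E'$ be a dg-map of vector bundles over $R$, and let $T\to\Der(R)$ be a dg-map.
Then $u\circ\alpha_T(E)=\alpha_T(E')\circ u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Naturality in $T$ is clear.
Composition with $\iota^*$ maps the sequences \eqref{eq:atseq} for $\Diff(\iota^*E,\iota^*E)$ and $\Diff(E,E)$ to the sequence for $\Diff(E,\iota^*E)$.
This gives (1).
In (2), the two \v Cech cocycles differ by the coboundary of $u\nabla^i-\nabla'^{\,i}u$.
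\end{proof}

\section{The Atiyah class of a morphism}\label{sec:class}

\subsection{The relative tangent complex}

\begin{definition}
For $f^*:S\to R$, let $T_f$ be the fiber of the map $\Der(R)\to\Der(S,R)$, $v\mapsto v\circ f^*$.
For a vector bundle $E$ over $R$, put $\alpha_f(E)=\alpha_{T_f}(E)$, using the projection $\pr:T_f\to\Der(R)$.
\end{definition}

For dg-manifolds, $T_f$ is the vector bundle $T\X\oplus f^*T\Y[-1]$.
If $\Y$ is a point, $\alpha_f$ is the Atiyah class of the dg-manifold $\X$.

\subsection{Embeddings and pairs}

We call $f$ an \emph{embedding} if $f^*$ is surjective with kernel $I$, the module $N=I/I^2$ is a vector bundle, and $S/I^2\to R$ locally has a section as graded algebras.
Restricting derivations to $I$ then gives a locally split sequence
\[ 0\to\Der(R)\to\Der(S,R)\xrightarrow{\,w\mapsto\bar w\,}N^\vee\to0. \]
Put $B=N^\vee[-1]$.
The map $q:T_f\to B$, $(v,w)\mapsto\bar w$, has kernel $\Fib(\id)$, so it is a local equivalence.

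Let $E$ be a vector bundle over $R$.
Suppose that $E=f^*\wt E$ for a locally free graded $S$-module $\wt E$ of finite rank.
On the members $U_i$ of a cover, lift the differential of $E$ to operators $\wt Q_i$ on $\wt E$ that satisfy the Leibniz rule.
Then $\wt Q_i^2$ and $\wt Q_j-\wt Q_i$ lie in $I\cdot\End\wt E$.
For $\mu\in I\cdot\End\wt E$ and $(w,x)\in\Diff(\wt E,E)$, the composite $x\circ\mu$ descends to an endomorphism $w(\mu)$ of $E$.
It depends only on $\bar w$ and $\mu$.
Define
\[ c_i(\bar w)=-w(\wt Q_i^2),\qquad m_{ij}(\bar w)=-(-1)^{|w|}w(\wt Q_j-\wt Q_i). \]

\begin{proposition}\label{prop:curvature}
The pair $(c_i,m_{ij})$ is a \v Cech $1$-cocycle of $\Hom(B,\End E)$, and $q^*$ sends its class to $\alpha_f(E)$.
\end{proposition}

\begin{proof}
Refine the cover so that \eqref{eq:atseq} has splittings $\nabla^i$, and put $\omega_{ij}=\nabla^j-\nabla^i$.
On $\Diff(\wt E,E)$ the operator $\partial_ix=Qx-(-1)^{|x|}x\wt Q_i$ satisfies $\partial_i^2x=-x\wt Q_i^2$.
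Set
\[ a_i(w)=\partial_i(\nabla^i_w)-\nabla^i_{\partial w}\in\End E . \]
On $\Der(R)$ the $\nabla^i$ are connections on $E$.
Hence $\alpha_f(E)$ is represented by $(a_i\circ\pr,\omega_{ij}\circ\pr)$.
The definitions give
\begin{align*}
\partial(a_i(w))+a_i(\partial w)&=\partial_i^2\nabla^i_w=c_i(\bar w),\\
a_j(w)-a_i(w)&=\partial(\omega_{ij}(w))-\omega_{ij}(\partial w)+m_{ij}(\bar w).
\end{align*}
Define $R$-linear maps on $T_f$, of degrees $0$ and $-1$, by $b_i(v,w)=a_i(w)$ and $e_{ij}(v,w)=\omega_{ij}(w)$.
Since $\partial(v,w)=(\partial v,v-\partial w)$, the two identities become
\[ \partial b_i=c_i\circ q-a_i\circ\pr,\qquad
b_j-b_i-\partial e_{ij}=m_{ij}\circ q-\omega_{ij}\circ\pr . \]
Also $\check\delta e=0$.
So $q^*(c,m)$ differs from the cocycle representing $\alpha_f(E)$ by the coboundary of $(b,e)$.
As $q^*$ is injective on cochains, $(c,m)$ is a cocycle.
\end{proof}

We call the class of $(c,m)$ the \emph{curvature class} of $E$.
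A pair $(L,A)$ of Lie $\infty$-algebroids is an embedding, with $B=C(A)\otimes L/A$ as a graded module.
We define $\alpha_{(L,A)}$ to be the curvature class of $B$.

\begin{example}
Let $(L,A)$ be a Lie pair.
We identify $\bar l\in L/A$ with the class in $B$ of the contraction $i_l$.
For $\beta\in(L/A)^\vee$ and $a\in A$ we have $([d_L,i_l]\beta)(a)=\beta([a,l])$, so $B$ carries the Bott differential.
For an $A$-module, the $\wt Q_i$ are local $L$-connections $\nabla^i$ extending the action, and
\[ c_i(\bar l)(a)=R^{\nabla^i}(a,l),\qquad m_{ij}(\bar l)=\nabla^j_l-\nabla^i_l . \]
On a smooth manifold this is the class of \cite{CSX}.
For $A=0$ it is the \v Cech description of the Atiyah class used in \cite{CVdB}.
\end{example}

\section{dg-Lie algebroids from morphisms}\label{sec:existence}

\subsection{Setup}

\begin{definition}\label{def:model}
A \emph{Fedosov model} of $f^*:S\to R$ consists of
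\begin{itemize}
\item a factorization $f^*=\iota^*\circ p^*$ through a dg-algebra $F$, with $\iota^*$ surjective;
\item dg-ideals $F=F_0\supset F_1=\ker\iota^*\supset F_2\supset\cdots$ with $F_mF_n\subset F_{m+n}$;
\item a dg-Lie algebroid $\D\subset\Der_S(F)$ with $\D(F_2)\subset F_1$.
\end{itemize}
These data must satisfy two conditions.
\begin{enumerate}[label=(F\arabic*)]
\item Each $\gr^nF$ is a vector bundle over $R$.
On the members of some cover, $\iota^*$ has a section as graded algebras, $F\cong\prod_n\gr^nF$ as filtered graded $R$-modules, and $\gr^nF$ is contractible for all $n\ge1$.
\item The sequence $0\to\iota^*\D\to\Der(F/F_2,R)\to\Der(S,R)\to0$ is exact and locally split.
\end{enumerate}
The model is \emph{minimal} if $f$ is an embedding and $F/F_2=S/I^2\oplus W$ for a graded $R$-submodule $W\subset\gr^1F$, such that the component $W\to N$ of $Q$ is bijective.
\end{definition}

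\subsection{Fedosov differential}\label{ssec:fedosov}

Assume $\QQ\subset\KK$.
Let $P\to R$ be an embedding, with ideal $I$ and $N=I/I^2$.
We call it \emph{split} if the following are given globally:
\begin{enumerate}
\item a section $R\to P$ as graded algebras;
\item an $R$-linear splitting $y:N\to I$ that induces an isomorphism $\widehat{\Sym}_R(N)\cong P$;
\item a degree $1$ operator $\nabla$ on $P\otimes_RN$ that satisfies the Leibniz rule and lifts the differential of $N$.
\end{enumerate}
Put $F=\widehat{\Sym}_R(N\oplus N[1])\supset P$, and let $F_n$ be the part of polynomial degree at least $n$.
Let $\eta:N\to N[1]$ be the shift map, of degree $-1$.
Extend $y$ and $\eta$ to $P$-linear maps on $P\otimes_RN$.

\begin{proposition}\label{prop:koszul}
The differential of $P$ extends to a differential of $F$ for which $(F,\Der_P(F))$ is a minimal Fedosov model of $P\to R$.
\end{proposition}

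\begin{proof}
Extend the differential of $P$ to a derivation $Q^{(1)}$ of $F$ by
\[ Q^{(1)}\eta(n)=-y(n)-\eta(\nabla n). \]
This is consistent by the Leibniz rule for $\nabla$, and it preserves the filtration.
The induced derivation $Q_0$ of $\gr F$ satisfies
\[ Q_0y(n)=y(Qn),\qquad Q_0\eta(n)=-y(n)-\eta(Qn), \]
so $Q_0^2=0$.
Let $\kappa$ be the $R$-linear derivation of $\gr F$ with $\kappa y(n)=-\eta(n)$ and $\kappa\eta(n)=0$.
Checking on generators gives
\begin{equation}\label{eq:homotopy}
Q_0\kappa+\kappa Q_0=k\cdot\id\quad\text{on }\gr^kF .
\end{equation}

Suppose that a derivation $Q^{(k)}$ extends the differential of $P$, induces $Q_0$, and satisfies $(Q^{(k)})^2\eta(N)\subset F_{k+1}$.
This holds for $k=1$.
The square $(Q^{(k)})^2$ is a $P$-linear derivation, so it raises the filtration by $k$.
It defines $c\in\Hom_R(N[1],\gr^{k+1}F)$.
Apply the identity $Q^{(k)}(Q^{(k)})^2=(Q^{(k)})^2Q^{(k)}$ to $\eta(n)$ and reduce modulo $F_{k+2}$.
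We get $Q_0c(\eta(n))=c(-\eta(Qn))$, that is, $\partial c=0$.
By \eqref{eq:homotopy}, the map $u=-\frac1{k+1}\kappa\circ c$ satisfies $\partial u=-c$.

Identify $\gr^{k+1}F$ with the polynomials of degree $k+1$, and extend $u$ to a $P$-linear derivation of $F$.
It raises the filtration by $k$.
Put $Q^{(k+1)}=Q^{(k)}+u$.
On $\eta(N)$ we have
\[ (Q^{(k+1)})^2\equiv c+\partial u=0 \pmod{F_{k+2}}, \]
because $u^2\eta(N)\subset F_{2k+1}\subset F_{k+2}$.
The $Q^{(k)}$ therefore converge to a differential $Q$ that induces $Q_0$.

Condition (F1) follows from \eqref{eq:homotopy}.
Since $F_n=F_1^n$, derivations of $F$ are continuous.
So $\Der_P(F)$ is the vector bundle $\Hom_R(N[1],F)$, and it is stable under commutators and under $\partial$.
Finally $F/F_2=P/I^2\oplus N[1]$, and the component of $Q\eta(n)$ in $N$ is $-n$.
This gives (F2) and minimality.
\end{proof}

\subsection{dg-manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(a)]
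Let $R=C^\infty_\X$ and $S=f^{-1}C^\infty_\Y$.
Let $P$ be the completion of $C^\infty_{\X\times\Y}$ along the ideal of the graph of $f$, viewed as a sheaf on the body of $\X$.
The homological vector field $Q_\X+Q_\Y$ preserves this ideal, because $f$ is a dg-morphism.
So $P$ is a dg-algebra, and the two projections give dg-maps $R\to P$ and $S\to P$.

Take coordinates $x^a$ on $\X$ and $u^j$ on $\Y$.
Then locally $P=R[[z^j]]$ with $z^j=u^j-f^*u^j$, and the kernel $I$ of $P\to R$ is generated by the $z^j$.
A partition of unity gives an $R$-linear splitting $y:N\to I$.
It induces an isomorphism $\widehat{\Sym}_R(N)\to P$, since it does so on the associated graded algebras.
As $R\to P$ is a dg-map, we may take for $\nabla$ the differential of the pullback $P\otimes_RN$.
Thus $P\to R$ is split.

Let $F$ be given by Proposition~\ref{prop:koszul}.
Locally $F=R[[z^j,\eta^j]]$, so $F$ is the sheaf of functions of a dg-manifold $\M$.
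The dg-maps $S\to P\to F\to R$ define $p$ and $\iota$.
Since $p^*u^j=f^*u^j+z^j$, the vector field $\partial/\partial z^j$ lifts $\partial/\partial u^j$.
Hence $T\M\to p^*T\Y$ is a locally split surjection.
Its kernel $\D=\Der_S(F)$ is a vector bundle, with a local basis formed by the $\partial/\partial\eta^j$ and by the $\partial/\partial x^a$ corrected by multiples of the $\partial/\partial z^j$.
It is stable under commutators and under $\partial$.

Condition (F1) does not involve $S$, so it holds by Proposition~\ref{prop:koszul}.
Since $F_2=F_1^2$, we have $\Der(F/F_2,R)=\iota^*T\M$.
So (F2) is the pullback by $\iota$ of the sequence $0\to\D\to T\M\to p^*T\Y\to0$.
\end{proof}

\subsection{Jets}\label{ssec:jets}

In this subsection $\KK$ is arbitrary and $L$ is a Lie algebroid.
Let $\U=\U(L)$ be its enveloping algebra, filtered by order.
By Rinehart's theorem \cite{Ri}, the ordered monomials $l^{\mathbf m}$ in a local frame $(l_i)$ form a basis of $\U$ as a left $\OO$-module.
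The jet algebra is $J=\Hom_\OO(\U,\OO)$.
Its product is dual to the coproduct of $\U$, for which $L$ is primitive.
Let $J^n$ be the annihilator of the operators of order less than $n$, and put $\varepsilon(\xi)=\xi(1)$.

Regard $u\in\U$ as an operator on $\OO$ through the anchor, and define
\begin{gather*}
\sss(g)(u)=g\,u(1),\qquad \ttt(g)(u)=u(g),\\
(\nabla_l\xi)(u)=\rho(l)(\xi(u))-\xi(lu),\qquad(\nabla'_l\xi)(u)=\xi(ul).
\end{gather*}
The maps $\sss,\ttt:\OO\to J$ are algebra maps, and they agree modulo $J^1$.
The operators $\nabla_l$ and $\nabla'_l$ are derivations, and the two families commute.
Moreover, $\nabla$ is a flat $L$-connection for the module structure $\sss$ and kills $\ttt(\OO)$, while $\nabla'$ is a flat $L$-connection for $\ttt$ and kills $\sss(\OO)$.
These standard identities (see \cite{CVdB}) follow from the formulas over any ground ring.

Let $y^{[\mathbf m]}$ be dual to the $l^{\mathbf m}$, and put $y^i=y^{[e_i]}$.
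The $y^{[\mathbf m]}$ multiply as divided powers, and they form a topological basis of $J$ for both module structures.
We have
\begin{equation}\label{eq:symbol}
\nabla'_{l_i}y^{[\mathbf m]}\equiv-\nabla_{l_i}y^{[\mathbf m]}\equiv y^{[\mathbf m-e_i]}\pmod{J^{|\mathbf m|}}.
\end{equation}
In particular, $\nabla_l+\nabla'_l$ preserves each $J^n$.
The matrix $(\nabla'_{l_i}y^j)$ is the identity modulo $J^1$, so it is invertible.

The operator $\kappa$ is not available in positive characteristic, and we use the following lemma instead.

\begin{lemma}\label{lem:pd}
Let $R=C(A)$ for a Lie algebroid $A$, and let $n\ge1$.
Let $G$ be a dg-module that is free over $R$ on the monomials $\zeta^{\mathbf k}y^{[\mathbf m]}$ with $|\mathbf k|+|\mathbf m|=n$.
Here $\zeta^1,\dots,\zeta^r$ have degree $1$ and $y^1,\dots,y^r$ have degree $0$.
Suppose that $Q=-\delta+Q'$, where $Q'$ raises the degree of the coefficient in $R$, and $\delta$ is the $R$-linear map
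\[ \delta(\zeta^{\mathbf k}y^{[\mathbf m]})=\textstyle\sum_i\zeta^i\zeta^{\mathbf k}y^{[\mathbf m-e_i]}. \]
Then $G$ is contractible.
\end{lemma}

\begin{proof}
For $r=1$, the map $\delta$ sends $y^{[m]}$ to $\zeta y^{[m-1]}$, so the complex over $\ZZ$ is contractible in each positive weight.
The same follows for all $r$ by taking tensor products.
Let $h_0$ be the $R$-linear extension of a contraction of $-\delta$.
Then $\partial h_0=\id+\nu$, where $\nu$ is $R$-linear and raises the degree of the coefficient.
So $\nu$ is nilpotent.
It commutes with $Q$, and therefore $h_0(\id+\nu)^{-1}$ is a contraction of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}(b)]
Let $f:A\to L$ be a morphism, and put $S=C(L)$ and $R=C(A)$.
Let $(\lambda^i)$ be dual to $(l_i)$, and let $(\alpha^k)$ be a local frame of $A^\vee$.
Define
\[ F=S\otimes_{\sss}J\otimes_{\ttt}R,\qquad Q=Q_1+Q_2 . \]
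The derivation $Q_1$ is $d_L$ on $S$, is $\lambda^i\nabla_{l_i}$ on $J$, and vanishes on $R$.
The derivation $Q_2$ vanishes on $S$, is $(f^*\lambda^i)\nabla'_{l_i}$ on $J$, and is $d_A$ on $R$.
These are the Chevalley--Eilenberg differentials of commuting flat actions of $L$ and $A$, so $Q^2=0$.

Let $p^*$ be the inclusion of $S$, and let $\iota^*=f^*\otimes\varepsilon\otimes\id$.
This is a dg-map because $\varepsilon\circ(\nabla_l+\nabla'_l)=\rho(l)\circ\varepsilon$.
Set
\begin{equation}\label{eq:filtration}
F_n=\sum_{k=0}^n(\ker\iota^*)^kJ^{n-k}.
\end{equation}
Put $\zeta^i=\lambda^i-f^*\lambda^i\in F$.
Locally the monomials $\zeta^{\mathbf k}y^{[\mathbf m]}$ form a topological basis of $F$ over $R$, and $F_n$ is spanned by those with $|\mathbf k|+|\mathbf m|\ge n$.
For $\xi\in J$ we have
\begin{equation}\label{eq:Qxi}
Q\xi=\zeta^i\nabla_{l_i}\xi+(f^*\lambda^i)(\nabla_{l_i}+\nabla'_{l_i})\xi .
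\end{equation}
Hence $Q(J^n)\subset F_n$, and the $F_n$ are dg-ideals.
The class of $Q\zeta^i$ in $\gr^1F$ has degree $2$, so its coefficients in $R$ have positive degree.
By \eqref{eq:symbol} and \eqref{eq:Qxi}, Lemma~\ref{lem:pd} applies to $\gr^nF$ wherever $L$ and $A$ are free.
This proves (F1).

Let $\D$ consist of the $S$-linear derivations of $F$ whose restriction to $J$ is an $F$-linear combination of the $\nabla'_l$.
Let $x_i$ be the $S$-linear derivation that acts as $\nabla'_{l_i}$ on $J$ and kills the $\alpha^k$.
Since $(\nabla'_{l_i}y^j)$ is invertible, the $x_i$ and the $\partial/\partial\alpha^k$ form a local basis of $\D$.
Their commutators lie in $\D$, they commute with $Q_1$, and $Q_2\in\D$.
So $\D$ is a dg-Lie algebroid.

A derivation $F\to R$ kills $(\ker\iota^*)^2$.
Hence it kills $F_2$ if and only if it kills $J^2$.
Such derivations are freely determined by their restriction to $S$ and their values on the $y^i$ and the $\alpha^k$.
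The derivation $\iota^*\circ x_i$ kills $J^2$ and sends $y^j$ to $\delta_i^j$.
This proves $\D(F_2)\subset F_1$ and (F2).
\end{proof}

For a Lie pair, put
\[ J_{L/A}=\{\xi\in J:\nabla'_a\xi=0\text{ for all }a\in A\}=(\U/\U A)^\vee . \]
This subalgebra contains $\sss(\OO)$ and is stable under $\nabla$.

\begin{proposition}\label{prop:smalljet}
Every Lie pair over a ringed site has a canonical minimal Fedosov model with $F=C(L)\otimes_\sss J_{L/A}$.
\end{proposition}

\begin{proof}
Give $F$ the Chevalley--Eilenberg differential of $\nabla$.
Let $\iota^*=f^*\otimes\varepsilon$, which is a dg-map because $\xi(a)=0$ for $\xi\in J_{L/A}$ and $a\in A$.
Filter $F$ by \eqref{eq:filtration}, using the ideals $J^n_{L/A}=J^n\cap J_{L/A}$.

Choose a local frame $b_1,\dots,b_r,a_1,\dots,a_t$ of $L$ in which the $a_k$ span $A$, with dual frame $\beta^i,\alpha^k$.
It gives a local section of $\iota^*$.
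The left ideal $\U A$ is spanned by the ordered monomials that contain some $a_k$.
So $J_{L/A}$ has as topological basis the divided powers of $y^1,\dots,y^r$.
For $\xi\in J_{L/A}$,
\[ Q\xi=\beta^i\nabla_{b_i}\xi+\alpha^k(\nabla_{a_k}+\nabla'_{a_k})\xi . \]
Condition (F1) now follows as in the previous proof, with $\zeta^i=\beta^i$.

We next construct the vertical vector fields.
Let $\mathfrak L\subset\Der(J)$ be the $J$-span of the $\nabla'_l$, and let $\mathfrak A$ be the $J$-span of the $\nabla'_a$.
The module $\mathfrak L$ is closed under commutators and under $[\nabla_l,-]$.
The matrix $(\nabla'_{b_i}y^j)_{i,j\le r}$ is invertible.
Hence $\mathfrak A$ is the annihilator of $y^1,\dots,y^r$ in $\mathfrak L$, and there are $X_1,\dots,X_r\in\mathfrak L$ with $X_iy^j=\delta_i^j$ for $j\le r$.
The commutator $[\nabla'_a,X_i]\in\mathfrak L$ kills $y^1,\dots,y^r$.
So it lies in $\mathfrak A$ and kills $J_{L/A}$.
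It follows that $X_i$ preserves $J_{L/A}$.

Let $\mathfrak T$ be the sheaf of derivations of $J_{L/A}$ that are locally restrictions of elements of $\mathfrak L$.
It is closed under commutators and under $[\nabla_l,-]$.
If $x\in\mathfrak L$ preserves $J_{L/A}$, then $x-\sum_{i\le r}x(y^i)X_i\in\mathfrak A$.
So $\mathfrak T$ is free on the $X_i$ over $J_{L/A}$.
Thus $\D=C(L)\otimes_\sss\mathfrak T$ is a dg-Lie algebroid, and it does not depend on the frame.

Finally $F/F_2=S/I^2\oplus W$ with $W=R\otimes J^1_{L/A}/J^2_{L/A}$.
The derivations $\iota^*\circ X_i$ kill $F_2$ and are dual to the basis $(y^i)$ of $W$.
This gives (F2).
The component of $Qy^i$ in $N$ is $-\beta^i$, so the model is minimal.
\end{proof}

\subsection{Lie \texorpdfstring{$\infty$}{infinity}-algebroids}

The next proposition is the precise form of Theorem~\ref{thm:existence}(c).

\begin{proposition}
Assume $\QQ\subset\KK$.
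Let $f^*:S\to R$ be given by a morphism $A\to L$ of Lie $\infty$-algebroids.
There are quasi-isomorphisms of dg-algebras $S\to S'$ and $R\to R'$, and an embedding $f'^*:S'\to R'$ compatible with $f^*$, such that $f'$ has a minimal Fedosov model.
For every vector bundle $E$ over $R$, with $E'=R'\otimes_RE$, there is an isomorphism
\[ \HH^\bullet(\Hom(T_f,\End E))\cong\HH^\bullet(\Hom(T_{f'},\End E')) \]
that sends $\alpha_f(E)$ to $\alpha_{f'}(E')$.
\end{proposition}

\begin{proof}
We first reduce to an embedding.
Put $V=A[1]^\vee$, and let $P$ be the dg-algebra over $S$ freely generated by the graded $\OO$-module $V$.
In a local frame of $V$ we have $P=S[\alpha^k,\dot\alpha^k]$ with $Q\alpha^k=\dot\alpha^k$, and these local algebras glue by their universal property.
Since $\QQ\subset\KK$, the map $S\to P$ is a quasi-isomorphism.

The inclusion $V\subset R$ extends $f^*$ to a dg-map $g^*:P\to R$.
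The map $V\to P$ gives a graded section $R=\Sym_\OO(V)\to P$.
Let $(\lambda^i)$ be a local frame of $L[1]^\vee$.
The elements $\lambda^i-f^*\lambda^i$ and $\dot\alpha^k-d_A\alpha^k$ have positive degree.
They generate $I=\ker g^*$, and they generate $P$ freely over $R$.
So $g$ is an embedding.
The restriction $T_g\to T_f$ is a locally split surjection, and its kernel $\Der_S(P,R)[-1]$ is locally contractible.
It commutes with $\pr$, so it identifies $\alpha_f(E)$ with $\alpha_g(E)$.

Now choose a cover $(U_i)$ on which there are splittings $y_i:N\to I$ and operators $\nabla_i$ as in Section~\ref{ssec:fedosov}.
Let $\Omega(\Delta^p)$ denote the polynomial forms on the $p$-simplex, with barycentric coordinates $t_0,\dots,t_p$ and differential $d_t$.
For a bounded below complex of sheaves $G$, let $G'$ be the Thom--Sullivan complex of its \v Cech sheaves $\check{\mathcal C}^p(G)$.
It consists of the simplicially compatible families in $\prod_p\Omega(\Delta^p)\otimes\check{\mathcal C}^p(G)$.
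The functor $G\mapsto G'$ is additive, and it takes dg-algebras to dg-algebras and modules to modules.
Integration over simplices is a quasi-isomorphism from $G'$ to the normalized \v Cech complex \cite{NA}, so $G\to G'$ is a quasi-isomorphism.
For a vector bundle $E$ over $R$, a local frame shows that this $E'$ is $R'\otimes_RE$.

Put $S'=P'$, and let $f'^*:P'\to R'$ be induced by $g^*$.
Locally $P'$ is freely generated over $R'$ by the same elements as above, since only finitely many monomials in them contribute to each degree.
So $f'$ is an embedding with conormal bundle $N'$, and it has a graded section.
Over $U_{i_0\dots i_p}$ set
\[ y=\sum_kt_k\,y_{i_k},\qquad\nabla=d_t+\sum_kt_k\nabla_{i_k}. \]
These formulas are simplicially compatible, and $\sum_kt_k=1$.
Hence they split the embedding $f'$, and Proposition~\ref{prop:koszul} gives a minimal Fedosov model.

Finally, $\Hom(N^\vee[-1],\End E)\to\Hom(N^\vee[-1],\End E)'$ is a quasi-isomorphism.
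Local lifts $\wt Q_i$ on $P\otimes_RE$ extend by the Leibniz rule to local lifts on $P'\otimes_RE$.
So this quasi-isomorphism sends the curvature class of $E$ to that of $E'$.
Proposition~\ref{prop:curvature}, applied to $g$ and $f'$, completes the proof.
\end{proof}

\section{Quasi-isomorphisms}\label{sec:qis}

Fix a Fedosov model $(F,\D)$ of $f$.

\subsection{Fedosov resolution}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(1)]
We must show that $F_1E$ is acyclic.
Let $U$ be an object of the site over which (F1) holds and $E$ is free.
Then $E(U)\cong\prod_n(\gr^nE)(U)$ as filtered graded modules.
For $n\ge1$, the complex $\gr^nE=\gr^nF\otimes_R\iota^*E$ is contractible over $U$.
Given a cycle in $(F_nE)(U)$ with $n\ge1$, we can therefore subtract the boundary of an element of $(F_nE)(U)$ to obtain a cycle in $(F_{n+1}E)(U)$.
The successive corrections converge.
So $(F_1E)(U)$ is acyclic for all such $U$, and the claim follows.
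\end{proof}

\subsection{Atiyah classes}

Put $G=\Der(F/F_2,R)$ and $\wt T=\Fib(G\to\Der(S,R))$.
Define dg-maps
\begin{align*}
j_1&:T_f\to\wt T, & (v,w)&\mapsto(v\circ\iota^*,w),\\
j_2&:\iota^*\D\to\wt T, & x&\mapsto(x,0).
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(2) and (3)]
By (F1), the map $j_1$ is a locally split injection, and its cokernel $(\gr^1F)^\vee$ is locally contractible.
By (F2), the map $j_2$ is a locally split injection whose cokernel is the fiber of the identity of $\Der(S,R)$.
So both are local equivalences.
Apply part (1) to the vector bundle $\Hom(\D,\End E)$.
We obtain quasi-isomorphisms
\begin{multline*}
\Hom(\D,\End E)\xrightarrow{\ \iota^*\ }\Hom(\iota^*\D,\End\iota^*E)\\
\xleftarrow{\ j_2^*\ }\Hom(\wt T,\End\iota^*E)\xrightarrow{\ j_1^*\ }\Hom(T_f,\End\iota^*E).
\end{multline*}
The composite $\wt T\to G\subset\Der(F,R)$ defines a class $\alpha_{\wt T}(E)$ in the hypercohomology of the third complex.
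By Lemma~\ref{lem:natural}(1),
\begin{equation}\label{eq:main}
j_2^*\alpha_{\wt T}(E)=\iota^*\alpha_\D(E),\qquad j_1^*\alpha_{\wt T}(E)=\alpha_f(\iota^*E).
\end{equation}
This proves (2).

If $T_f$ is a vector bundle, then so is $\wt T$, being a locally split extension of $(\gr^1F)^\vee$ by $T_f$.
By (2), the class $\alpha_\D$ corresponds to $\alpha_f(\iota^*\D)$.
By Lemma~\ref{lem:natural}(2) applied to $j_2$ and $j_1$, the latter corresponds to $\alpha_f(\wt T)$, and hence to $\alpha_f(T_f)$.
\end{proof}

In the models of Theorem~\ref{thm:existence}(a) and (b), the map $\iota^*$ has a section as dg-algebras.
So every vector bundle over $R$ is of the form $\iota^*E$, and the theorem computes all the classes $\alpha_f(E)$.

\subsection{Pairs}

\begin{proposition}\label{prop:minimal}
For a minimal Fedosov model there is an isomorphism of vector bundles $\tau:B\to\iota^*\D$ such that
$(\tau q)^*\iota^*\alpha_\D(E)=\alpha_f(\iota^*E)$ for every vector bundle $E$ over $F$.
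\end{proposition}

\begin{proof}
Write $F/F_2=S/I^2\oplus W$, and let $Q_N:W\to N$ be the component of $Q$.
By (F2) we have $\iota^*\D=W^\vee$.
Let $\sigma:\Der(S,R)\to G$ extend a derivation by zero on $W$.
Then $\partial\sigma$ takes values in $\iota^*\D$, and for $\eta\in W$,
\[ (\partial\sigma)(w)(\eta)=-(-1)^{|w|}w(Q_N\eta). \]
So $\tau(\bar w)=-(\partial\sigma)(w)$ is well defined.
It is bijective because $Q_N$ is.

Define $h:T_f\to\wt T$, of degree $-1$, by $h(v,w)=(\sigma w,0)$.
Using $\sigma(v\circ f^*)=v\circ\iota^*$, we find
\[ (\partial h)(v,w)=\big(v\circ\iota^*+(\partial\sigma)(w),\,w\big)=(j_1-j_2\tau q)(v,w). \]
Hence $\tau$ is a dg-map, and $j_1$ is homotopic to $j_2\tau q$.
The claim now follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
In case (i), Proposition~\ref{prop:smalljet} gives a minimal model.
In case (ii), a splitting $L\cong A\oplus L/A$ gives the first two items in the definition of a split embedding.
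The operator $\nabla$ exists locally, and a partition of unity makes it global.
Proposition~\ref{prop:koszul} then gives a minimal model.
Its underlying graded manifold is $L[1]\oplus L/A$, since $N[1]=C(A)\otimes(L/A)^\vee$.

In both cases, identify $\iota^*\D$ with $B=C(A)\otimes L/A$ by $\tau$.
The map $\iota^*$ is a quasi-isomorphism by Theorem~\ref{thm:comparison}(1).
Propositions~\ref{prop:minimal} and~\ref{prop:curvature} give
\[ q^*\iota^*\alpha_\D=\alpha_f(B)=q^*\alpha_{(L,A)}. \]
Since $q^*$ is an isomorphism on hypercohomology, $\iota^*\alpha_\D=\alpha_{(L,A)}$.
\end{proof}

\begin{remark}
The dg-manifold of \cite{BV}, filtered by the powers of $\ker\iota^*$, is a minimal Fedosov model, by Lemma~\ref{lem:pd}.
In its fiber coordinates $b^i$, the component of $Qb^i$ in $N$ is $-\beta^i$.
So $\tau$ sends the frame of $L/A$ to the $\partial/\partial b^i$, and we recover the comparisons of \cite{BV} and \cite{LSX} with the same signs.
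\end{remark}

\begin{remark}
In case (i), every locally free $A$-module $V$ of finite rank is reached through its jets.
Let $J(V)$ be the sheaf of $A$-invariants of $J\otimes_\ttt V$, which is the dual of $\U\otimes_{\U(A)}V^\vee$.
In the frame of Proposition~\ref{prop:smalljet}, this induced module has the $\OO$-basis $b^{\mathbf m}\otimes e^c$, where $(e^c)$ is a frame of $V^\vee$.
The elements dual to the $1\otimes e^c$ form a basis of $J(V)$ over $J_{L/A}$.
So $E=C(L)\otimes_\sss J(V)$, with the differential given by $\nabla$, is a vector bundle over $F$ with $\iota^*E=C(A)\otimes V$.
By Propositions~\ref{prop:minimal} and~\ref{prop:curvature}, the class $\iota^*\alpha_\D(E)$ is the Atiyah class of $V$ relative to $(L,A)$.
This gives, for all Lie pairs, a description by jets like the one in \cite[Section 8.4]{CVdB}.
\end{remark}

\begin{remark}\label{rem:sharp}
In case (i) one cannot replace $J_{L/A}$ by $\widehat{\Sym}((L/A)^\vee)$, even for $A=0$.
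Let $L$ be the holomorphic tangent sheaf of $\mathbb P^1$.
The linear part of a differential on $C(L)\otimes\widehat{\Sym}(L^\vee)$ extending $d_L$ would be a holomorphic connection on $\OO(-2)$, and there is none.
Divided powers matter already over a point.
For $L=\mathbb F_p$, the differential $-\beta\,\partial/\partial b$ on $\Lambda(\beta)\otimes\mathbb F_p[[b]]$ has the nontrivial cocycle $b^p$, so $\iota^*$ is not a quasi-isomorphism.
\end{remark}

\end{document}
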